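\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsfonts, enumerate}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\seq}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
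\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{Almost Periodic Points and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We measure the amount of choice in Birkhoff's theorem that every compact dynamical system has an almost periodic point. For a single transformation, the Boolean form of this theorem lies strictly between the Boolean prime ideal theorem and the axiom of choice (over $\ZF$). In particular the prime ideal theorem, which is known to provide idempotent ultrafilters, does not provide a minimal left ideal of $\beta\N$. The reason is that such an ideal defines a Vitali set. For actions of arbitrary groups, the Boolean form of Birkhoff's theorem is equivalent to the axiom of choice.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Many arguments in topological dynamics start by cutting a system down until nothing more can be removed. Let a monoid $G$ act by continuous maps on a non-empty compact Hausdorff space $X$. We call $X$ a \emph{$G$-system}. The case $G=\N$ is that of a single transformation. A \emph{subsystem} is a non-empty closed invariant subset of $X$, and it is \emph{minimal} if it contains no smaller one. A point $x$ is \emph{almost periodic} if for each neighborhood $U$ of $x$ there is a finite $F\subseteq G$ such that $Fgx$ meets $U$ for all $g\in G$.

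\begin{theorem}[Birkhoff]
\label{thm: Birkhoff}
Every $G$-system has a minimal subsystem, and therefore an almost periodic point.
\end{theorem}

The usual proof is by Zorn's lemma. If $X$ has a countable base then choice can be avoided, but some of the main applications concern larger spaces. For example, the minimal subsystems of $\beta\N$ are the minimal left ideals of this semigroup, and the central sets of Ramsey theory are the members of the idempotent ultrafilters in these ideals \cite{HS}.

The spaces in question are compact as soon as we assume the Boolean prime ideal theorem $\BPI$, which is strictly weaker than the axiom of choice $\AC$ \cite{HL}. A neighboring use of Zorn's lemma has already been reduced to this principle. Di Nasso and Tachtsis showed that a fragment of $\BPI$ gives a non-principal idempotent ultrafilter on $\N$ \cite{DT}. Tachtsis then derived from $\BPI$ the full theorem of Ellis, that every compact Hausdorff right topological semigroup has an idempotent \cite{Tachtsis}. Taking the limit of an orbit along an idempotent ultrafilter, we see that $\BPI$ gives every $\N$-system a recurrent point. These arguments do not produce minimal ideals, and they leave two questions. Does $\BPI$ prove Theorem~\ref{thm: Birkhoff}? If not, does the theorem need all of $\AC$? We know of no earlier answer to either.

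In this paper we answer both questions. Without choice a Stone space can be empty or fail to be compact, so we state the theorem in terms of Boolean algebras. This gives the following principles.
\begin{enumerate}
\item $\AP(G)$: Every non-trivial Boolean algebra on which $G$ acts by endomorphisms has a maximal invariant filter.
\item $\AP$: The principle $\AP(\N)$, which concerns a single endomorphism.
\end{enumerate}
In Section~\ref{sect: ZF}, we check that $\AP(G)$ is equivalent to Theorem~\ref{thm: Birkhoff} for $G$ together with $\BPI$, and that $\AP$ implies $\AP(G)$ for all countable $G$. Section~\ref{sect: schedules} contains our coding device. In Section~\ref{sect: groups}, we use it to prove that $\AC$ is \emph{equivalent} to the statement that $\AP(G)$ holds for all groups $G$. A single transformation behaves differently: $\AP$ lies \emph{strictly} between $\BPI$ and $\AC$. In Section~\ref{sect: AP BPI}, we construct a Vitali set from a maximal invariant filter on $\N$ and deduce that $\BPI$ does not imply $\AP$. In Section~\ref{sect: AC AP}, we deduce from known results that $\AP$ does not imply $\AC$.

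This also bears on a question of Bell, who asked about statements strictly between $\BPI$ and $\AC$ and looked for a natural example \cite{Bell}. Artificial examples can be made by joining $\BPI$ to an unrelated principle. The principle $\AP$ is the Stone dual of a single classical theorem.

Our method comes from Day's work in reverse mathematics \cite{Day}. For systems on Cantor space, Day proved that the existence of almost periodic points is strictly between weak K\"onig's lemma and arithmetic comprehension. His argument rests on a dichotomy: an open set is either avoided by a subsystem, or entered by every orbit within a bounded time. He uses the dichotomy to force with systems \cite[Section~6]{Day}, and he builds sequences out of nested blocks to show that compactness cannot supply the bounds \cite[Section~5]{Day}. We use the same dichotomy and nested blocks, but to a different end. We arrange that any bound on a return time confines a choice to a finite set, where the dichotomy then makes it.

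The separation from $\BPI$ also needs a model of $\BPI$ with no Vitali set. Kowalczyk and Zapletal gave a model with no Vitali set that satisfies dependent choice and a large fragment of $\BPI$ \cite{KZ}, and the problem is taken up again by Zapletal \cite{Zapletal}. We claim no priority for the existence of the model we need. We include a construction so that the separation can be checked in full here. In Section~\ref{sect: ultrafilters}, we finish with a consequence for minimal ultrafilters and some questions.

\section{Topological Dynamics in $\ZF$}
\label{sect: ZF}

\noindent We work in $\ZF$ unless we say otherwise. All filters are proper, and $0\in\N$. We use the standard facts that $\BPI$ is equivalent to the compactness theorem for propositional logic and that it yields Stone duality \cite{Jech}.

Let $G$ be a monoid. For $A\subseteq G$, $f\in G$ and finite $F\subseteq G$, put
\[ f^{-1}A=\{g \colon fg\in A\},\qquad A^F=\bigcap_{f\in F}f^{-1}A=\{g \colon Fg\subseteq A\}.\]
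The set $A$ is \emph{thick} if $A^F\neq\emptyset$ for all finite $F$. It is \emph{syndetic} if its complement is not thick, that is, if there is a finite $F$ such that $Fg$ meets $A$ for all $g$.

Monoids act on spaces on the left and on Boolean algebras on the right. A filter in a Boolean algebra is \emph{invariant} if it is closed under the action, and a \emph{maximal invariant filter} is one that is maximal among the invariant filters. The basic example is the algebra $\cP(G)$ with the action $A\cdot f=f^{-1}A$. We refer to its invariant filters as invariant filters \emph{on $G$}. If $A$ belongs to such a filter then so does each $A^F$, and hence $A$ is thick.

The next lemma is the form of Day's dichotomy that we need. Read $G\setminus A$ as the set of times at which an orbit is in a given open set. In the first alternative the open set is avoided, and in the second it is entered within the bound $F$.

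\begin{lemma}
\label{lemma: dichotomy}
An invariant filter $\cF$ on $G$ is maximal if and only if for every $A\subseteq G$ either
\begin{enumerate}
\item $A\in\cF$; or
\item $G\setminus A^F\in\cF$ for some finite $F\subseteq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the sets that contain $B\cap A^F$ for some $B\in\cF$ and some finite $F$. This family contains $A$ and all members of $\cF$, and it is closed under finite intersections. It is invariant because $f^{-1}(A^F)=A^{Ff}$. If $\cF$ is maximal and $A\notin\cF$, then the family contains $\emptyset$, which gives (2). Conversely, if (2) holds then no invariant filter extending $\cF$ can contain $A$, because it would contain $A^F$.
\end{proof}

The ultrafilters on $G$ form the Stone space $\beta G$ of $\cP(G)$, and $G$ acts on it by $fp=\{A \colon f^{-1}A\in p\}$. The definition of an almost periodic point makes sense in $\beta G$ whether or not this space is compact.

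\begin{lemma}
\label{lemma: ultrafilter}
If $p\in\beta G$ is almost periodic, then $\cF_p=\bigcap_{g\in G}gp$ is a maximal invariant filter on $G$.
\end{lemma}
\begin{proof}
Clearly $\cF_p$ is an invariant filter. Suppose that $A\notin ep$ for some $e\in G$. Then $\{q \colon A\notin eq\}$ is a neighborhood of $p$. So there is a finite $F$ such that for every $g$ there is an $f\in F$ with $A\notin efgp$. This means that $A^{eF}\notin gp$ for every $g$. Hence $G\setminus A^{eF}\in\cF_p$ and Lemma~\ref{lemma: dichotomy} applies.
\end{proof}

\begin{proposition}
\label{prop: forms}
For any monoid $G$, the following are equivalent.
\begin{enumerate}
\item $\AP(G)$.
\item $\BPI$ holds and there is a maximal invariant filter on $G$.
\item $\BPI$ holds and every $G$-system has a minimal subsystem.
\item $\BPI$ holds and every $G$-system has an almost periodic point.
\end{enumerate}
\end{proposition}
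\begin{proof}
(1) implies (2). For the trivial action, a maximal invariant filter is an ultrafilter, so $\BPI$ holds. Now apply $\AP(G)$ to $\cP(G)$.

(2) implies (3). Let $\cF$ be a maximal invariant filter on $G$, let $X$ be a $G$-system and fix $x\in X$. Define $M=\bigcap_{A\in\cF}\cl(Ax)$. By compactness $M$ is non-empty. It is invariant because $f$ maps $\cl((f^{-1}A)x)$ into $\cl(Ax)$. Let $U$ be an open set that meets $M$. Compact Hausdorff spaces are regular, provably in $\ZF$, so there is an open $W$ that meets $M$ with $\cl W\subseteq U$. The set $A=\{g \colon gx\notin W\}$ is not in $\cF$, since $\cl(Ax)$ misses $W$. Thus $G\setminus A^F\in\cF$ for some finite $F$, and so
\[M\subseteq \cl((G\setminus A^F)x)\subseteq\bigcup_{f\in F}f^{-1}(\cl W).\]
Hence the orbit of every point of $M$ enters $U$. This shows that $M$ is minimal.

(3) implies (1). The Stone space of a non-trivial algebra on which $G$ acts is a $G$-system. Stone duality gives an order-reversing bijection between its subsystems and the invariant filters of the algebra.

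(3) implies (4). Let $x$ belong to a minimal subsystem $M$ and let $U$ be an open neighborhood of $x$. The points of $M$ whose orbit misses $U$ form a closed invariant set that omits $x$, so there are none. By compactness, finitely many of the sets $f^{-1}(U)$ cover $M$.

(4) implies (2). By $\BPI$, the space $\beta G$ is a $G$-system. Use Lemma~\ref{lemma: ultrafilter}.
\end{proof}

Assuming $\BPI$, the left ideal generated by a point $p$ of the semigroup $\beta G$ is the orbit closure of $p$. So the minimal left ideals are the minimal subsystems, and their points are almost periodic. It follows that, over $\ZF+\BPI$, the principle $\AP(G)$ says exactly that $\beta G$ has a minimal left ideal.

We next show that $\AP$ already covers every countable monoid, and that nothing changes if we consider homeomorphisms only.

\begin{proposition}
\label{prop: countable}
The following are equivalent: $\AP$; $\AP(\Z)$; $\AP(G)$ for every countable monoid $G$.
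\end{proposition}
\begin{proof}
By Proposition~\ref{prop: forms}, it suffices to transfer maximal invariant filters from $\Z$ to $\N$ and from $\N$ to a countable $G$.

Let $\cF$ be such a filter on $\Z$. Lemma~\ref{lemma: dichotomy} applied to $\N$ shows that $\cF$ contains a half-line. After a reflection we may assume that $\N\in\cF$. Then $\cF\cap\cP(\N)$ is an invariant filter on $\N$. It satisfies the condition in Lemma~\ref{lemma: dichotomy}, because the set $F$ there can be translated into $\N$.

Now let $\cF$ be a maximal invariant filter on $\N$ and let $G=\{f_0,f_1,\ldots\}$, where $f_0$ is the identity. Write $n=\sum_{k\ge1}d_k\,k!$ with $0\le d_k\le k$, and put $g(n)=f_{d_1}f_{d_2}f_{d_3}\cdots$. If $k!$ divides $n$ and $m<k!$, then $g(m+n)=g(m)g(n)$. Call $A\subseteq G$ \emph{large} if there are $B\in\cF$ and $K$ such that $g(n)\in A$ for all $n\in B$ divisible by $K!$. The members of $\cF$ are thick, so the large sets form a filter. Hence
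\[\cF'=\{A\subseteq G \colon f^{-1}A\text{ is large for all }f\in G\}\]
is an invariant filter on $G$.

Suppose that $A\notin\cF'$, and fix $f$ such that $f^{-1}A$ is not large. Then $\{n \colon fg(n)\in A\}\notin\cF$. By Lemma~\ref{lemma: dichotomy} there is a $k\ge 1$ such that
\[B=\{n \colon (\exists m<k!)\, fg(m+n)\notin A\}\in\cF.\]
Let $F=\{fg(m) \colon m<k!\}$. Given $j$, take $i\ge\max\{j,k\}$. If $(i+1)!$ divides $n$ and $j\cdot i!+n\in B$, then for some $m<k!$ we have
\[fg(m)f_jg(n)=fg(m+j\cdot i!+n)\notin A,\]
and so $f_jg(n)\notin A^F$. As $\cF$ is invariant, this shows that $f_j^{-1}(G\setminus A^F)$ is large. Thus $G\setminus A^F\in\cF'$, and $\cF'$ is maximal.
\end{proof}

\section{Schedules}
\label{sect: schedules}

\noindent A \emph{graph} $(V,\sim)$ is a set with a symmetric irreflexive relation. A subset of $V$ is \emph{independent} if no two of its members are adjacent. If the graph is a disjoint union of cliques, then a maximal independent set chooses one vertex from each clique. We want to read off a maximal independent set from a maximal invariant filter.

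Think of $G$ as time, and suppose that each vertex $a$ is active on a set of times $A_a$. We will select the vertices that are permanently active in the limit. To make the selected set independent, we prevent adjacent vertices from being active together for long. Maximality is harder, because in a limit all vertices might be rejected. Here the dichotomy helps. A vertex $a$ can only be rejected with a bound $F$ on its periods of activity. We will ensure that this bound names finitely many neighbors of $a$, one of which has to be selected.

\begin{definition}
\label{def: schedule}
A \emph{schedule} on $G$ for a graph $(V,\sim)$ is a family $\seq{A_a \colon a\in V}$ of subsets of $G$ with the following properties.
\begin{enumerate}[({S}1)]
\item If $a\sim b$, then $G\setminus(A_a\cap A_b)$ is syndetic.
\item For all $a\in V$ and all finite $F\subseteq G$, there is a finite set $N$ of neighbors of $a$ such that for all finite $E\subseteq G$ the set
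\[A_a^F\cup\bigcup_{x\in N}A_x^{E}\]
is syndetic.
\end{enumerate}
\end{definition}

The order of the quantifiers in (S2) is essential: $N$ does not depend on $E$.

\begin{lemma}
\label{lemma: schedule}
Let $\seq{A_a \colon a\in V}$ be a schedule on $G$ for $(V,\sim)$, and let $\cF$ be a maximal invariant filter on $G$. Then $I=\{a\in V \colon A_a\in\cF\}$ is a maximal independent set.
\end{lemma}
\begin{proof}
If $a,b\in I$ then $A_a\cap A_b$ is thick, so $a\not\sim b$ by (S1).

Assume that neither $a$ nor any neighbor of $a$ is in $I$. By Lemma~\ref{lemma: dichotomy} there is a finite $F$ with $G\setminus A_a^F\in\cF$. Let $N$ be given by (S2). Apply Lemma~\ref{lemma: dichotomy} to each of the finitely many sets $A_x$ with $x\in N$, and let $E$ be the union of the bounds obtained. Then $G\setminus A_x^E\in\cF$ for all $x\in N$. So the complement of the set displayed in (S2) belongs to $\cF$ and is thick. This contradicts (S2).
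\end{proof}

\section{Arbitrary Groups}
\label{sect: groups}

\noindent If we are free to choose the group, then every graph can be scheduled. The generators will be instructions, each with a finite set of vertices as its scope. An instruction can activate a vertex, and the vertex stays active for as long as the later instructions have smaller scope.

\begin{lemma}
\label{lemma: free schedule}
Every graph $(V,\sim)$ with $V$ infinite has a schedule on some group.
\end{lemma}
\begin{proof}
For each finite $T\subseteq V$, introduce a letter $[T]$ and letters $[T,a]$ for $a\in T$. We call $T$ the \emph{scope} of these letters. Let $G$ be the free product of groups of order two, one generated by each letter. We identify the elements of $G$ with the reduced words, that is, the words in which consecutive letters differ. Note that for any letter $\ell$ and any $g\in G$, one of $g$ and $\ell g$ begins with $\ell$.

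To each reduced word $w$ we assign a finite set $\sigma(w)$ of letters of the form $[S,x]$, by recursion on length. The empty word is assigned $\emptyset$. Let $\ell w$ be a reduced word, where $\ell$ has scope $T$, and put
\[\sigma'=\{[S,x]\in\sigma(w) \colon S\supsetneq T\}.\]
If $\ell=[T,a]$ and there is no $[S,x]\in\sigma'$ with $x\in T$ and $x\sim a$, let $\sigma(\ell w)=\sigma'\cup\{\ell\}$. In all other cases let $\sigma(\ell w)=\sigma'$. Define
\[A_a=\{w\in G \colon [S,a]\in\sigma(w)\text{ for some }S\}.\]

\begin{claim}
If $[S,x]$ and $[S',y]$ are distinct members of $\sigma(w)$, then one of $S$, $S'$ properly contains the other. If $S\supsetneq S'$ and $x\in S'$, then $x\not\sim y$.
\end{claim}
\begin{proof}
Use induction on the length of $w$. Both properties pass to subsets, and the rule for adding $\ell$ to $\sigma'$ preserves them.
\end{proof}

\begin{claim}
If $w$ begins with a letter of scope $T$, and all letters of $f$ have scope properly contained in $T$, then $\sigma(w)\subseteq\sigma(fw)$.
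\end{claim}
\begin{proof}
No cancellation occurs in the product $fw$. Every member of $\sigma(w)$ has a scope that contains $T$, so no letter of $f$ removes it.
\end{proof}

We verify (S1). Let $a\sim b$ and suppose that $w$ begins with the letter $[\{a,b\}]$. Then the scope of every member of $\sigma(w)$ contains both $a$ and $b$. By the first claim, $w\notin A_a\cap A_b$. The words that begin with a given letter form a syndetic set, so (S1) holds.

We verify (S2). Fix $a$ and $F$. As $V$ is infinite, there is a finite $T\ni a$ that properly contains the scope of every letter occurring in a member of $F$. Let $N=\{x\in T \colon x\sim a\}$. Given $E$, take a finite $T'$ that properly contains $T$ and the scope of every letter occurring in a member of $E$. Put $\ell=[T,a]$ and $\rho=[T']$.

Take any $g\in G$, and let $w$ be whichever of $g$ and $\rho g$ begins with $\rho$. If $w\in A_x$ for some $x\in N$, then $w\in A_x^E$ by the second claim. Otherwise $\ell\in\sigma(\ell w)$ by the definition of $\sigma$, and so $\ell w\in A_a^F$, again by the second claim. In both cases $\{1,\rho,\ell,\ell\rho\}g$ meets the set displayed in (S2).
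\end{proof}

\begin{theorem}
\label{thm: groups}
Over $\ZF$, the following are equivalent.
\begin{enumerate}
\item $\AC$.
\item $\AP(G)$ holds for every group $G$.
\item There is a maximal invariant filter on every group.
\item There is a maximal invariant filter on every free group.
\end{enumerate}
\end{theorem}
\begin{proof}
Zorn's lemma shows that (1) implies (2), and it is immediate that (2) implies (3) and that (3) implies (4). Every group is a quotient of a free group. If $\pi$ is a surjective homomorphism and $\cF$ is a maximal invariant filter on its domain, then $\{A \colon \pi^{-1}(A)\in\cF\}$ is a maximal invariant filter on its range by Lemma~\ref{lemma: dichotomy}. So (4) implies (3).

Assume (3) and let $\seq{X_i \colon i\in J}$ be a family of non-empty sets. Let $V=\{(i,x) \colon x\in X_i\}$, with two distinct vertices adjacent when they have the same first coordinate. We may assume that $V$ is infinite. By Lemmas \ref{lemma: free schedule} and \ref{lemma: schedule}, this graph has a maximal independent set. Such a set is a choice function for the family.
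\end{proof}

Proposition~\ref{prop: forms} and the remark that follows it give the topological versions.

\begin{corollary}
\label{cor: groups}
Over $\ZF+\BPI$, each of the following is equivalent to $\AC$.
\begin{enumerate}
\item For every group $G$, every $G$-system has a minimal subsystem.
\item For every group $G$, every $G$-system has an almost periodic point.
\item Every compact Hausdorff right topological semigroup has a minimal left ideal.
\end{enumerate}
\end{corollary}

Statement (3) should be compared with Tachtsis's theorem that $\BPI$ alone gives each of these semigroups an idempotent.

\section{Separating $\AP$ from $\BPI$}
\label{sect: AP BPI}

\noindent When time is $\N$, we have only countably many instructions. These still suffice for a graph that can be exhausted by simpler ones. The scopes are replaced by a hierarchy of nested blocks, and each instruction activates a whole color class. Adding color classes one at a time is the usual way to build Borel maximal independent sets \cite{KST}.

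\begin{lemma}
\label{lemma: N schedule}
Let $\seq{\sim_k \colon k\in\N}$ be an increasing sequence of locally finite graphs on $V$ with union $\sim$. Let $\seq{c_k \colon k\in\N}$ be a sequence of maps $c_k:V\to\{1,\ldots,m_k\}$, where $m_k\ge1$, such that $a\sim_k b$ implies $c_k(a)\neq c_k(b)$. Then $(V,\sim)$ has a schedule on $\N$.
\end{lemma}
\begin{proof}
Let $l_0=1$ and $l_{k+1}=(m_k+1)l_k$. Write each $n\in\N$ as $\sum_k d_k(n)l_k$ with $0\le d_k(n)\le m_k$. Put $L_k(n)=\emptyset$ if $n<l_k$. For the remaining $k$, define by downward recursion
\begin{multline*}
L_k(n)=L_{k+1}(n)\cup\{a\in V \colon c_k(a)=d_k(n)\text{ and}\\
\text{no }x\in L_{k+1}(n)\text{ has }x\sim_k a\}.
\end{multline*}
A digit equal to $0$ adds nothing, so this equation holds for all $k$. We have the following properties.
\begin{enumerate}[(i)]
\item $L_k(n)\subseteq L_0(n)$, and $L_k(n)$ depends only on the digits $d_j(n)$ with $j\ge k$.
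\item If $l_k$ divides $n$, then $L_j(n)=L_k(n)$ for all $j\le k$.
\item $L_k(n)$ is independent for $\sim_k$.
\end{enumerate}
The first two are immediate. For the third, use downward induction. The set $L_{k+1}(n)$ is independent for $\sim_{k+1}$ and so for $\sim_k$. The new vertices all have the same color, and none is $\sim_k$-adjacent to an old one.

Define $A_a=\{n \colon a\in L_0(n)\}$. If $a\sim_k b$, then by (ii) and (iii) no multiple of $l_k$ lies in $A_a\cap A_b$. This proves (S1).

For (S2), fix $a$ and $F$. Take $k$ with $F\subseteq[0,l_k)$ and let $N=\{x \colon x\sim_k a\}$. Given $E$, take $K>k$ with $E\subseteq[0,l_K)$. Let $n$ be any multiple of $l_K$. If some $x\in N$ lies in $L_K(n)$, then $n\in A_x^E$ by (i). Otherwise let $n'=n+c_k(a)l_k$. By (i) and (ii), the set $L_{k+1}(n')=L_{k+1}(n)=L_K(n)$ misses $N$. Hence $a\in L_k(n')$, and so $n'\in A_a^F$ by (i). In both cases the set displayed in (S2) meets $[n,n+l_K)$. It is therefore syndetic.
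\end{proof}

A \emph{Vitali set} is a subset of $\R$ that meets each coset of $\Q$ in exactly one point. The next theorem does not assume $\BPI$.

\begin{theorem}[$\ZF$]
\label{thm: Vitali}
If there is a maximal invariant filter on $\N$, then there is a Vitali set.
\end{theorem}
\begin{proof}
For $x,y\in\R$, let $x\sim_k y$ if $k!(x-y)\in\Z$ and $0<|x-y|\le k$. These graphs are locally finite and increase with $k$. In their union, two distinct reals are adjacent if and only if their difference is rational. Let $m_k=k\cdot k!+1$, and let $c_k(x)\in\{1,\ldots,m_k\}$ be congruent to $\lfloor k!\,x\rfloor$ modulo $m_k$. If $x\sim_k y$, then $\lfloor k!\,x\rfloor-\lfloor k!\,y\rfloor=k!(x-y)$ is non-zero and less than $m_k$ in absolute value. So $c_k(x)\ne c_k(y)$. Lemmas \ref{lemma: N schedule} and \ref{lemma: schedule} give a maximal independent set, and this is a Vitali set.
\end{proof}

With $\BPI$ available, the colorings do not have to be explicit.

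\begin{corollary}
$\AP$ implies that every action of a countable group on a set has a set of orbit representatives.
\end{corollary}
\begin{proof}
Enumerate the group as $\{\gamma_j \colon j\in\N\}$. Let $x\sim_k y$ if $x\neq y$ and $y=\gamma_j^{\pm1}x$ for some $j<k$. This graph has degree at most $2k$, so its finite subgraphs can be colored with $2k+1$ colors. One application of the compactness theorem colors all of the graphs $\sim_k$ simultaneously. Now use Lemmas \ref{lemma: N schedule} and \ref{lemma: schedule}.
\end{proof}

It remains to provide a model of $\BPI$ with no Vitali set; see \cite{KZ, Zapletal} for earlier work on this problem. We use a symmetric extension \cite[Chapter~5]{Jech}. As in Day's forcing, the conditions are sets that every orbit enters within a bounded time. We obtain them from Ellis's retraction onto a minimal left ideal. The idea of verifying $\BPI$ through the dynamics of the symmetry group is familiar from Blass's work on permutation models \cite{Blass}.

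\begin{proposition}
\label{prop: model}
If $\ZF$ is consistent, then so is $\ZF+\BPI$ together with the statement that there is no Vitali set.
\end{proposition}
\begin{proof}
As usual, we argue over a countable transitive model $\cM$ of $\ZFC$. Work in $\cM$. Let $H=\bigoplus_{n\in\N}\Q/\Z$ and let $H_n=\{h\in H \colon (\forall i<n)\,h(i)=0\}$. Fix an idempotent $u$ in a minimal left ideal of $\beta H$. For $A\subseteq H$ define
\[r(A)=\{h\in H \colon A-h\in u\}.\]
Then $r$ is an endomorphism of the Boolean algebra $\cP(H)$ that commutes with translations. Since $u$ is idempotent, $A\in u$ if and only if $r(A)\in u$. Applying this to the translates of $A$ gives $r(r(A))=r(A)$. Since $u$ is almost periodic, each $r(A)$ is either empty or syndetic.

Let $\cA$ be the algebra of those subsets of $H$ that are invariant under translation by $H_n$ for some $n$. Let $\cB=\{r(A) \colon A\in\cA\}$. This is a translation invariant subalgebra of $\cA$, and $r$ is the identity on it. We force with the non-empty members of $\cB$, ordered by inclusion. The group $H$ acts on conditions by translation. It therefore acts on names, and we write $t\dot x$ for the image of $\dot x$ under $t\in H$. Call a name \emph{symmetric} if it is fixed by some $H_n$. Let $\cG$ be generic over $\cM$, and note that $\cG$ is an ultrafilter of $\cB$. The values of the hereditarily symmetric names form a model $\cN$ of $\ZF$.

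\begin{claim}
There is no Vitali set in $\cN$.
\end{claim}
\begin{proof}
The set $\cU=\{A\in\cA \colon r(A)\in\cG\}$ is an ultrafilter of $\cA$. Let $z_n\in\R/\Z$ be the limit of $h(n)$ along $\cU$. This point is determined by the set of rational arcs $J$ such that $r(\{h \colon h(n)\in J\})\in\cG$. The canonical name for this set of arcs is fixed by $H_{n+1}$, so $z_n\in\cN$. Let $\dot z_n$ be a name that denotes the point so defined, for every generic filter. Replacing $\cG$ by its translate $\cG-t$ replaces $\cU$ by $\cU-t$. Hence it is forced that $t\dot z_n=\dot z_n-t(n)$.

If $\cN$ has a Vitali set, then it has a set $W\subseteq\R/\Z$ that meets each of its cosets of $\Q/\Z$ exactly once. Take a hereditarily symmetric name $\dot W$ for $W$. Some condition $p$ forces that $\dot W$ meets $\dot z_n+\Q/\Z$ exactly once for every $n$. Choose $n$ such that $H_n$ fixes both $p$ and $\dot W$. There are $q\subseteq p$ and $\lambda\in\Q/\Z$ such that $q$ forces $\dot z_n+\lambda\in\dot W$.

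For $\mu\in\Q/\Z$, let $t_\mu\in H_n$ take the value $\mu$ at $n$ and $0$ elsewhere. Then $q+t_\mu$ extends $p$ and forces $\dot z_n-\mu+\lambda\in\dot W$. So the conditions $q+t_\mu$ are pairwise incompatible, which means that they are pairwise disjoint. But $q$ is syndetic, so there is one finite subset of $H$ that meets every translate of $q$. This is a contradiction.
\end{proof}

\begin{claim}
$\BPI$ holds in $\cN$.
\end{claim}
\begin{proof}
Let $(C,\le)$ be a non-trivial Boolean algebra in $\cN$. Take hereditarily symmetric names $\dot C$ and $\dot\le$ for it, both fixed by $H_n$. Let $X$ be the set of names that appear in $\dot C$. Then $H_n$ permutes $X$, and each element of $C$ is the value of a member of $X$.

Work in $\cM$. A \emph{clause} is a pair $(S,T)$ of finite subsets of $X$. A function $v:X\to\{0,1\}$ \emph{satisfies} this clause if it takes the value $0$ somewhere on $S$ or the value $1$ somewhere on $T$. A condition \emph{supports} the clause if it forces that $(\dot C,\dot\le)$ is a non-trivial Boolean algebra which contains all members of $S\cup T$, and in which $\bigwedge S\le\bigvee T$. For $h\in H$, let $\cT_h$ be the set of clauses supported by some condition that has $h$ as an element.

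Any finitely many clauses in $\cT_h$ are supported by a single condition $b$. To see that they can be satisfied together, take a generic filter containing $b$. The values of the names involved generate a finite subalgebra. Pick an atom of this subalgebra and assign $1$ to exactly those of the names whose values lie above it. This finite assignment belongs to $\cM$ and satisfies the clauses. By compactness in $\cM$, some function satisfies all of $\cT_h$.

Choose such a function $v_h$ for each $h$ in a set of coset representatives of $H_n$ in $H$. For these $h$ and for $t\in H_n$, define $v_{h+t}$ by $v_{h+t}(tx)=v_h(x)$. A condition $b$ supports $(S,T)$ if and only if $b+t$ supports $(tS,tT)$. So $v_h$ satisfies $\cT_h$ for every $h\in H$. For $x\in X$ put
\[w(x)=\{h\in H \colon v_h(x)=1\}.\]
Then $w(tx)=w(x)+t$ for all $t\in H_n$. As $x$ is symmetric, it follows that $w(x)\in\cA$. Let $b_x=r(w(x))\in\cB$, and note that $b_{tx}=b_x+t$ for $t\in H_n$.

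If $b$ supports $(S,T)$, then $b\cap\bigcap_{x\in S}w(x)\subseteq\bigcup_{y\in T}w(y)$. Applying $r$, which fixes $b$, we obtain
\begin{equation}
\label{e: clause}
b\cap\bigcap_{x\in S}b_x\subseteq\bigcup_{y\in T}b_y.
\end{equation}

The name $\{(x,b_x) \colon x\in X,\ b_x\neq\emptyset\}$ is fixed by $H_n$ and is hereditarily symmetric. Let $U\in\cN$ be the intersection of its value with $C$. If $x,y\in X$ denote the same element of $C$, then a member of $\cG$ supports $(\{x\},\{y\})$. By \eqref{e: clause}, $b_x\in\cG$ then implies $b_y\in\cG$. Thus, for $x\in X$ with value in $C$, this value is in $U$ if and only if $b_x\in\cG$. Now \eqref{e: clause} shows that whenever a meet of finitely many members of $U$ lies below a join of finitely many members of $C$, one of the latter is in $U$. Empty meets and joins are included here, so $U$ is an ultrafilter of $C$.
\end{proof}

The two claims prove the proposition.
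\end{proof}

\begin{theorem}
\label{thm: BPI does not imply AP}
If $\ZF$ is consistent, then $\ZF+\BPI$ does not prove $\AP$. Indeed, it is consistent with $\ZF+\BPI$ that $\beta\N$ has no minimal left ideal, and that some homeomorphism of a non-empty compact Hausdorff space has no almost periodic point.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm: Vitali}, there is no maximal invariant filter on $\N$ in the model of Proposition~\ref{prop: model}. So $\AP$ fails there, and $\beta\N$ has no minimal left ideal. By Proposition~\ref{prop: countable}, $\AP(\Z)$ also fails. By Proposition~\ref{prop: forms}, some $\Z$-system has no almost periodic point.
\end{proof}

\section{Separating $\AC$ from $\AP$}
\label{sect: AC AP}

\noindent Proposition~\ref{prop: forms} shows that what $\AP$ adds to $\BPI$ is a statement about sets of natural numbers. To separate it from $\AC$, we only need choice to fail somewhere else.

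\begin{lemma}
\label{lemma: well-order}
If $\BPI$ holds and $\cP(\N)$ can be well-ordered, then $\AP$ holds.
\end{lemma}
\begin{proof}
Start with the filter $\{\N\}$ and consider the subsets of $\N$ in order. If the current filter and the next set are contained in an invariant filter, pass to the least such filter. Take unions at limit stages. The result is a maximal invariant filter on $\N$, so Proposition~\ref{prop: forms} applies.
\end{proof}

We will use two known results. The first is Halpern's theorem that $\BPI$ holds in Mostowski's ordered permutation model \cite{Halpern}. The second is a transfer theorem. Consider statements of the form $(\exists x)\varphi(x)$, where the quantifiers of $\varphi$ range over a fixed finite iterate of the power set of $x\cup\N$. These are among the \emph{boundable} statements.

\begin{theorem}[Pincus \cite{Pincus72, Pincus77}, see {\cite[Note~103]{HR}}]
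\label{thm: Pincus}
Let $\Phi$ be a finite conjunction of boundable statements. If $\Phi$ and $\BPI$ hold in a permutation model, then $\ZF+\BPI+\Phi$ is consistent.
\end{theorem}

\begin{theorem}
\label{thm: strictly between}
If $\ZF$ is consistent, then $\AP$ lies strictly between $\BPI$ and $\AC$ over $\ZF$.
\end{theorem}
\begin{proof}
We know that $\AC$ implies $\AP$ and that $\AP$ implies $\BPI$. The second implication is strict by Theorem~\ref{thm: BPI does not imply AP}. In Mostowski's model the set of atoms cannot be well-ordered, while $\cP(\N)$ can be, as in every permutation model. The statements that some set cannot be well-ordered and that $\cP(\N)$ can be well-ordered are both boundable. By Theorem~\ref{thm: Pincus}, they are jointly consistent with $\ZF+\BPI$. By Lemma~\ref{lemma: well-order}, a model of this theory satisfies $\AP$ but not $\AC$.
\end{proof}

\section{Minimal Ultrafilters}
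\label{sect: ultrafilters}

\noindent Call an ultrafilter on $\N$ a \emph{minimal idempotent} if it is idempotent and almost periodic. Under $\BPI$ this agrees with the usual definition. The model of Proposition~\ref{prop: model} has non-principal idempotent ultrafilters by \cite{DT}, but none of them is minimal. The following corollary shows how directly minimality produces a choice set.

\begin{corollary}[Corollary to Theorem~\ref{thm: Vitali}]
There is an explicit sequence $\seq{L(n) \colon n\in\N}$ of Borel subsets of $\R$ such that, provably in $\ZF$, for every minimal idempotent $p$ the limit
\[\{x\in\R \colon \{n \colon x\in L(n)\}\in p\}\]
is a Vitali set.
\end{corollary}
\begin{proof}
Let $L(n)$ be the set $L_0(n)$ of Lemma~\ref{lemma: N schedule}, for the graphs and colorings in the proof of Theorem~\ref{thm: Vitali}. It is a finite Boolean combination of periodic unions of intervals. The displayed limit is $\{x \colon A_x\in p\}$. It contains $\{x \colon A_x\in\cF_p\}$, which is a maximal independent set by Lemmas \ref{lemma: ultrafilter} and \ref{lemma: schedule}. An idempotent ultrafilter contains $l_k\N$ for every $k$, and $A_x\cap A_y$ misses $l_k\N$ when $x\sim_k y$. So the limit is independent as well, and the two sets are equal.
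\end{proof}

Lemma~\ref{lemma: N schedule} depends on local finiteness, and we do not know how much further a single transformation can go.

\begin{question}
Does $\AP$ imply that $\R$ has a basis over $\Q$?
\end{question}

The proof of Lemma~\ref{lemma: free schedule} relies on the order in which the instructions are given. This suggests looking at groups in which that order is lost.

\begin{question}
If $\AP(G)$ holds for all abelian groups $G$, does $\AC$ follow?
\end{question}

Finally, Theorem~\ref{thm: groups} needs no assumption beyond $\ZF$, but Corollary~\ref{cor: groups} uses $\BPI$ to know that $\beta G$ is compact.

\begin{question}
Suppose that for every group $G$, every $G$-system has a minimal subsystem. Does $\BPI$ follow over $\ZF$?
\end{question}

\end{document}
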